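\documentclass[a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cmll}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{$\blacktriangleright$ Example}

\newcommand\cL{\mathcal L}
\newcommand\cK{\mathcal K}
\newcommand\I{\mathsf I}
\newcommand\id{\mathsf{Id}}
\newcommand\der{\mathsf{der}}
\newcommand\dig{\mathsf{dig}}
\newcommand\pr{\mathsf{pr}}
\newcommand\sh{\mathsf{sh}}
\newcommand\mul{\mathsf{mul}}
\newcommand\pw{\mathsf{pw}}
\newcommand\Diff{\mathsf{Diff}}
\newcommand\Coh{\mathbf{Coh}}
\newcommand\Vect{\mathbf{Vect}}
\newcommand\ICones{\mathbf{ICones}}
\newcommand\Ax[1]{(\textbf{#1})}
\newcommand\Case{\smallbreak\noindent$\triangleright$\ }

\title{Coherent differentiation from the exponential of the unit}
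\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Coherent differentiation is known to exist, and to be unique, in every canonically summable model of linear logic whose exponential is free. We prove that freeness is needed at one object only. It is enough that $\oc1$ be the free commutative comonoid on $1$, and even enough that $\oc1$ satisfy a form of Hadamard's lemma. Freeness of $\oc1$ also yields the coalgebras that Ehrhard and Walch attach to finite monoids of degrees. These results apply to integrable cones with the stable exponential, which is not free. When nothing is assumed about $\oc1$, the differential structures of a model form a commutative semigroup, and every commutative semigroup arises in this way.
\end{abstract}

\section*{Introduction}

Coherent differentiation, due to Ehrhard~\cite{Ehr}, provides derivatives in models of Linear Logic where two morphisms cannot always be added. In a \emph{canonically summable} model, the summable pairs of morphisms $X\to Y$ are the morphisms $X\otimes\I\to Y$, where $\I=1\with1$ is a comonoid dual to the ring of dual numbers. The main theorem of~\cite{Ehr} identifies the differentiations of such a model with the $\oc$-coalgebra structures $\delta$ on $\I$ that are compatible with this comonoid. It concludes that there is exactly one of them when the model is \emph{Lafont}, that is, when $\oc X$ is the free commutative comonoid on $X$ for every $X$. The same hypothesis provides Taylor expansions~\cite{EW25} and, more generally, the coalgebras associated with monoids of degrees~\cite{EW26}.

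This hypothesis seems hard to localize. The chain rule is the equation $\dig\,\delta=\oc\delta\,\delta$ between two morphisms into $\oc\oc\I$, and it is obtained from the universal property of that object. Yet a derivative only describes the behavior of a function along a line. This leads to the following question.
\begin{quote}
How much of the universal property of the exponential does differentiation depend on?
\end{quote}
We show that the instance $X=1$ suffices, whatever the exponential does on other objects. For first derivatives a still weaker condition is enough. Writing $\exists!$ for existence and uniqueness, we prove for all canonically summable models that
\[
\text{Lafont}\ \Longrightarrow\ \oc1\text{ is free}\ \Longrightarrow\ \oc1\text{ has the Hadamard property}\ \Longrightarrow\ \exists!\text{ differentiation},
\]
and that neither of the first two implications can be reversed.

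Here is the idea. A morphism $f:\oc1\to Y$ can be thought of as a curve in $Y$. The Hadamard property says that $f(t)=f(0)+t\,g(t)$ for a suitable curve $g$, and we put $f'(0)=g(0)$. If $\varphi$ is any non-linear map on $Y$, then $\varphi\circ f$ is the restriction to the diagonal of
\[
G(y,s)=\varphi(f(0)+s\,g(y))\,.
\]
By the Leibniz rule, its derivative at $0$ is the sum of those of $G(y,0)$, which is constant, and of $G(0,s)=\varphi(f(0)+s\,f'(0))$. This is the chain rule, and nothing was assumed about $\oc Y$. It remains to produce $g$ from the freeness of $\oc1$, with no subtraction and with partial sums only. For this we apply the universal property to a comonoid which adjoins a root of $\varepsilon^2=t\varepsilon$.

\paragraph*{Content.}
Section~\ref{sec:prelim} fixes notations and recalls the theorem of~\cite{Ehr}. In Section~\ref{sec:points} we reduce a differential structure to a single point of $\oc1$. Section~\ref{sec:hadamard} contains the main result, Theorem~\ref{th:main}. In Section~\ref{sec:degrees} we show that freeness of $\oc1$ also suffices for every finite monoid of degrees, which covers finite differences and truncated Taylor expansions. In Section~\ref{sec:cones} we apply these results to stable measurable functions on cones.

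Last, Section~\ref{sec:semigroup} describes what happens without any hypothesis on $\oc1$. The differential structures then form a commutative semigroup, and this is the only constraint on them (Theorem~\ref{th:realize}). In particular both existence and uniqueness can fail. Coherence spaces serve as a running example.

\paragraph*{Related work.}
The closest results are the Lafont theorems of~\cite{Ehr,EW25} and the general theory of~\cite{EW26}, together with Lemay's additive counterpart~\cite{Lem21}. The relation between $\oc1$ and the countable power of $1$ is also considered in~\cite{EW25}, in connection with analyticity. Some non-free exponentials have been handled by explicit constructions: one on non-uniform coherence spaces~\cite{EW25}, and that of K\"othe spaces~\cite{TW,GTW}. We know of no earlier criterion bearing on $\oc1$ alone.

Obtaining derivatives from a Hadamard lemma is the idea behind the Fermat theories of Dubuc and Kock~\cite{DK}, and the rings defined by $\varepsilon^2=t\varepsilon$ occur in Bertram's difference calculus~\cite{Ber}. Those theories use subtraction and are not about linear exponentials.

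Lemay~\cite{Lem26} proved that coderelictions are unique in additive models, by multiplying two of them. That argument suggested the product of Section~\ref{sec:semigroup}. Vienney~\cite{Vie} showed that deriving transformations need not be unique for non-monoidal modalities. Our examples of non-uniqueness are monoidal.

Integrable cones and their two exponentials come from~\cite{EG}, and the analytic one is proved to be free in~\cite{GTW}. Lemma~\ref{lem:bernstein} is a one-variable relative of Crubill\'e's Bernstein theorem~\cite{Cru}, which concerns directed-complete lattice cones.

\section{Preliminary notions and results}\label{sec:prelim}

Throughout, $\cL$ is a \emph{resource category} in the sense of~\cite{Ehr}. This is a symmetric monoidal category with zero morphisms (absorbing for $\otimes$), finite products $\with$, and a comonad $(\oc,\der,\dig)$ with Seely isomorphisms. We leave associators and unitors implicit and write composition by juxtaposition. A \emph{point} of $X$ is a morphism $1\to X$, and a \emph{form} on $X$ is a morphism $X\to1$.

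\subsection{Comonoids and coalgebras}

All comonoids $(B,w_B,c_B)$ are commutative, and $\otimes$ is their cartesian product. For a form $s$ on $B$ and $f\in\cL(B,Y)$ we put $s\cdot f=(s\otimes f)\,c_B$. This makes the forms on $B$ a commutative monoid, with unit $s^0=w_B$, acting on $\cL(B,Y)$. For any morphism $l$ and any comonoid morphism $g$ we have
\begin{gather*}
l\,(s\cdot f)=s\cdot(l\,f),\qquad (s\cdot f)\,g=(s\,g)\cdot(f\,g),\\
((s\cdot f)\otimes f')\,c_B=s\cdot((f\otimes f')\,c_B)=(f\otimes(s\cdot f'))\,c_B\,.
\end{gather*}

We use the following standard facts on $\oc$-coalgebras~\cite{Mel}. Their category is cartesian, with product $\otimes$ and terminal object $1$. The diagonal and the terminal morphism make each coalgebra a comonoid, called the \emph{induced} comonoid, and coalgebra morphisms are comonoid morphisms. If $P$ is a coalgebra and $f\in\cL(P,Y)$, there is exactly one coalgebra morphism $f^\oc:P\to\oc Y$ with $\der\,f^\oc=f$. The structure map of $P$ is $\id_P^\oc$. For any morphism $l$ and any coalgebra morphism $g$,
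\[
(l\,f)^\oc=\oc l\,f^\oc,\qquad (f\,g)^\oc=f^\oc g,\qquad (f\otimes f')^\oc=\mu^2\,(f^\oc\otimes f'^{\,\oc}),
\]
where $\mu^2$ is the lax monoidality of $\oc$.

\begin{lemma}\label{lem:retract}
Let $Q$ be a coalgebra, $\xi:B\to Q$ a comonoid morphism, and $d\in\cL(Q,B)$ such that $d\,\xi=\id_B$. If $\id_Q^\oc\,\xi=(\xi\,d)^\oc\,\xi$, then $\delta=d^\oc\xi$ is a coalgebra structure on $B$. It induces the given comonoid and makes $\xi$ a coalgebra morphism.
\end{lemma}
\begin{proof}
We have $\der\,\delta=d\,\xi=\id_B$, and the hypothesis reads $\id_Q^\oc\,\xi=\oc\xi\,\delta$. Since $d^\oc$ is a coalgebra morphism,
\[
\dig\,\delta=\oc(d^\oc)\,\id_Q^\oc\,\xi=\oc(d^\oc)\,\oc\xi\,\delta=\oc\delta\,\delta\,.
\]
Last, $\delta$ is a comonoid morphism $B\to\oc B$, being a composite of such morphisms. So the induced counit $w_{\oc B}\,\delta$ is $w_B$ and the induced comultiplication $(\der\otimes\der)\,c_{\oc B}\,\delta$ is $c_B$.
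\end{proof}

The object we are interested in is the free coalgebra $R=\oc1$. We write $w$ and $c$ for its counit and comultiplication, and we put
\[
t=\der_1:R\to1,\qquad z=0^\oc:1\to R,\qquad o=\id_1^\oc:1\to R,\qquad \sh=t\cdot\id_R:R\to R\,.
\]
Think of $f\in\cL(R,Y)$ as a curve with parameter $t$. Then $f\,z$ and $f\,o$ are its values at $0$ and $1$, and $f\,\sh=t\cdot f$. Notice that $w\,\sh=t$ and $(\sh\otimes R)\,c=c\,\sh$, and that $\sh\,g=(t\,g)\cdot g$ for every comonoid morphism $g$ into $R$.

\subsection{Canonical sums}

Let $\I=1\with1$, with projections $\pr_0,\pr_1$ and points $e_0=\langle\id,0\rangle$ and $e_1=\langle0,\id\rangle$. From now on $\cL$ is \emph{canonically summable}~\cite{Ehr}; later papers say \emph{elementary} or \emph{representable}. The following consequences of this assumption, established in~\cite{Ehr}, are all that we need.
\begin{itemize}
\item The morphisms $X\otimes e_0$ and $X\otimes e_1$ are jointly epic. Two morphisms $f_0,f_1\in\cL(X,Y)$ are \emph{summable} if there is a \emph{witness} $[f_0,f_1]\in\cL(X\otimes\I,Y)$ with $[f_0,f_1]\,(X\otimes e_i)=f_i$. Their sum is then $[f_0,f_1]\,(X\otimes\langle\id,\id\rangle)$.
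\item This partial sum is commutative, has unit $0$, and is associative in the strong sense that one bracketing is defined iff the other is. So, given a partition of a finite family, the family is summable iff each block is summable and the sums of the blocks are summable.
\item Composition and $\otimes$ preserve summability and sums in each argument.
\end{itemize}

\begin{lemma}\label{lem:sums}
\begin{enumerate}
\item If $f_0,f_1\in\cL(X,Y)$ are summable and $s_0,s_1$ are forms on $Z$, then $f_0\otimes s_0$ and $f_1\otimes s_1$ are summable, with sum $[f_0,f_1]\,(X\otimes\langle s_0,s_1\rangle)$.
\item If $(f_a)$ is a finite summable family in $\cL(B,Y)$ and the $s_a$ are forms on the comonoid $B$, then $(s_a\cdot f_a)$ is summable.
\item Let $e_\alpha=e_{\alpha_1}\otimes\dots\otimes e_{\alpha_q}$ for $\alpha\in\{0,1\}^q$. For each summable family $(f_\alpha)$ in $\cL(X,Y)$ there is exactly one $f\in\cL(X\otimes\I^{\otimes q},Y)$ such that $f\,(X\otimes e_\alpha)=f_\alpha$ for all $\alpha$.
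\end{enumerate}
\end{lemma}
\begin{proof}
(1) A witness is $[f_0,f_1]\,(X\otimes\langle s_0\otimes\pr_0,s_1\otimes\pr_1\rangle)$.

(2) Apply (1) to the pair $(\sum_{a\neq b}f_a,f_b)$ and the forms $(w_B,s_b)$, and precompose with $c_B$. This shows that $f_b$ can be replaced by $s_b\cdot f_b$. Do so for each index in turn.

(3) For $i=1,\dots,q$ in turn, split the family according to the value of $\alpha_i$, and apply (1) to the two partial sums and the forms $(\pr_0,\pr_1)$. It follows that the $f_\alpha\otimes\pr_{\alpha_1}\otimes\dots\otimes\pr_{\alpha_q}$ are summable, and $f$ is their sum. Uniqueness holds because the $X\otimes e_\alpha$ are jointly epic.
\end{proof}

In particular $\langle s_0,s_1\rangle=e_0\,s_0+e_1\,s_1$ for any two forms on the same object.

\subsection{Differential structures}

The object $\I$ is a comonoid, with counit $\pr_0$ and comultiplication given by
\[
c_\I\,e_0=e_0\otimes e_0,\qquad c_\I\,e_1=e_0\otimes e_1+e_1\otimes e_0\,.
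\]

\begin{theorem}[{Ehrhard~\cite[Section~4]{Ehr}}]\label{th:ehrhard}
The differentiations of $\cL$ on its canonical summability structure are in bijection with the coalgebra structures $\delta$ on $\I$ for which $e_0$, $\pr_0$ and $c_\I$ are coalgebra morphisms. If $\cL$ is Lafont, there is exactly one of them.
\end{theorem}

We call such a $\delta$ a \emph{differential structure}. Since the coalgebras form a cartesian category, the conditions on $\pr_0$ and $c_\I$ say exactly that $\delta$ induces the comonoid $(\I,\pr_0,c_\I)$.

\section{Differential points}\label{sec:points}

We first show that a differential structure is determined by the operation ``derivative at $0$'' on curves. Let $d=\langle w,t\rangle\in\cL(R,\I)$. When $p$ is a point of $R$ which is summable with $z$, we put $\eta_p=[z,p]\in\cL(\I,R)$, so that $\eta_p\,d=z\,w+p\,t$.

\begin{definition}
A \emph{differential point} is a point $p$ of $R$ which is summable with $z$ and satisfies the two following conditions.

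\smallskip\noindent\Ax{P-Leibniz}\quad $w\,p=0$, \ $t\,p=\id_1$ \ and \ $c\,p=z\otimes p+p\otimes z$.

\smallskip\noindent\Ax{P-chain}\quad $\id_R^\oc\,p=(\eta_p\,d)^\oc\,p$.
\end{definition}

\begin{theorem}\label{th:points}
The map $p\mapsto\delta_p=d^\oc\eta_p$ is a bijection from differential points to differential structures. Moreover $\eta_p$ is a coalgebra morphism $(\I,\delta_p)\to R$.
\end{theorem}
\begin{proof}
Condition \Ax{P-Leibniz} says that $\eta_p$ is a comonoid morphism with $t\,\eta_p=\pr_1$, and it implies $d\,\eta_p=\id_\I$. Since $z$ is a coalgebra morphism and $\eta_p\,d\,z=z$, we always have $(\eta_p\,d)^\oc z=z^\oc=\id_R^\oc\,z$. So \Ax{P-chain} is equivalent to $\id_R^\oc\,\eta_p=(\eta_p\,d)^\oc\eta_p$.

Let $p$ be a differential point. By Lemma~\ref{lem:retract}, $\delta_p$ is a coalgebra structure which induces $(\I,\pr_0,c_\I)$ and makes $\eta_p$ a coalgebra morphism. We have $\delta_p\,e_0=d^\oc z=(d\,z)^\oc=e_0^\oc$, so $\delta_p$ is a differential structure. It determines $p$, because $\eta_p=\pr_1^\oc$.

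Conversely let $\delta$ be a differential structure and let $\eta=\pr_1^\oc:(\I,\delta)\to R$. Then $\eta\,e_0=(\pr_1e_0)^\oc=z$, so $\eta=\eta_p$ with $p=\eta\,e_1$. As $\eta$ is a comonoid morphism with $t\,\eta=\pr_1$, condition \Ax{P-Leibniz} holds. As it is a coalgebra morphism, we have $(\eta\,d)^\oc\eta=(\eta\,d\,\eta)^\oc=\id_R^\oc\,\eta$ and $\delta_p=(d\,\eta)^\oc=\delta$.
\end{proof}

\begin{example}
In $\Coh$ with the multiset exponential, $R$ has web $\mathbb N$ and $z=\{0\}$, and the differential point is $\{1\}$. With Girard's exponential based on sets, the web of $R$ is $\{\emptyset,\{*\}\}$. The first two equations of \Ax{P-Leibniz} force $p=\{\{*\}\}$, and the third fails since $(\{*\},\{*\})\in c\,p$. So that model has no differential structure.
\end{example}

\section{The Hadamard property}\label{sec:hadamard}

\begin{definition}
We say that $\oc1$ has the \emph{Hadamard property} if some $h\in\cL(R,R)$ satisfies the two following conditions.

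\smallskip\noindent\Ax{H-div}\quad $z\,w$ and $h$ are summable, and $z\,w+t\cdot h=\id_R$.

\smallskip\noindent\Ax{H-exact}\quad $w\,h=0$ \ and \ $\sh\,h=\id_R$.

\smallskip\noindent
We say that $\oc1$ is \emph{free} if, for every form $x$ on a comonoid $B$, there is exactly one comonoid morphism $\widehat x:B\to R$ such that $t\,\widehat x=x$.
\end{definition}

The sum in \Ax{H-div} is defined by Lemma~\ref{lem:sums}. The first condition writes any curve $f$ as $f\,z\,w+t\cdot(f\,h)$, so that $f\,h$ is its difference quotient at $0$. The second says that the quotient of a constant is $0$ and that the quotient of $t\cdot f$ is $f$. Freeness of $\oc1$ is the instance $X=1$ of the Lafont property.

\begin{example}
In $\Coh$ with the multiset exponential, $\sh=\{(n+1,n)\mid n\in\mathbb N\}$ and one can take $h=\{(n,n+1)\mid n\in\mathbb N\}$.
\end{example}

\subsection{From difference quotients to the chain rule}

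Given such an $h$, Lemma~\ref{lem:sums} allows us to define
\[
E=(z\,w)\otimes w+h\otimes t\in\cL(R\otimes R,R)\qquad\text{and}\qquad G=E^\oc\,.
\]
We have $E\,c=\id_R$ and $E\,(R\otimes z)=z\,w$. Since $c$, $R\otimes z$ and $w$ are coalgebra morphisms, it follows that
\begin{equation}\label{eq:G}
G\,c=\id_R^\oc\qquad\text{and}\qquad G\,(R\otimes z)=z^\oc\,w\,.
\end{equation}

\begin{lemma}\label{lem:hadamard}
If $h$ satisfies \Ax{H-div} and \Ax{H-exact}, then $p=h\,z$ is a differential point, and it is the only one.
\end{lemma}
\begin{proof}
The pair $(z,p)$ is obtained by precomposing $(z\,w,h)$ with $z$, so it is summable. By \Ax{H-exact} we have $w\,p=0$ and $\sh\,p=z$.

\Case\Ax{P-Leibniz}. First, $t\,p=w\,\sh\,p=w\,z=\id_1$. Next, applying $\id_R=z\,w+h\,\sh$ to the left factor of $c\,p$ gives
\[
c\,p=(z\,w\otimes R)\,c\,p+(h\,\sh\otimes R)\,c\,p=z\otimes p+(h\otimes R)\,c\,\sh\,p=z\otimes p+p\otimes z\,.
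\]

\Case\Ax{P-chain}. We have $E\,(z\otimes R)=z\,w+p\,t=\eta_p\,d$, hence $G\,(z\otimes R)=(\eta_p\,d)^\oc$. By~\eqref{eq:G} and the previous case,
\[
\id_R^\oc\,p=G\,c\,p=G\,(z\otimes p)+G\,(p\otimes z)=(\eta_p\,d)^\oc\,p+z^\oc\,w\,p=(\eta_p\,d)^\oc\,p\,.
\]

\Case Uniqueness. If $p'$ is a differential point, then $\sh\,p'=(t\otimes R)(z\otimes p'+p'\otimes z)=z$. Hence $p'=z\,w\,p'+h\,\sh\,p'=h\,z$.
\end{proof}

\subsection{From freeness to difference quotients}

The next lemma performs a division by $t^N$. Only $N=1$ is needed in this section; the general case serves in Section~\ref{sec:degrees}. The comonoid built in the proof is dual to the algebra of functions of $t$, extended by a root of $\varepsilon^K=t\,\varepsilon^{K-N}$.

\begin{lemma}\label{lem:division}
Assume that $\oc1$ is free. Let $N\geq1$, let $K=2^q>N$ and let $\theta=(t^N)^\oc\in\cL(R,R)$. There is a summable family $(h_r)_{0\leq r<K}$ in $\cL(R,R)$ such that
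\[
\sum_{r<K}t^r\cdot(h_r\,\theta)=\id_R\,.
\]
When $N=1$ and $K=2$, it can be chosen so that $h_0=z\,w$ and $h_1$ satisfies \Ax{H-exact}.
\end{lemma}
\begin{proof}
For $n\in\mathbb N$, let $\kappa(n)$ be the least $k\geq0$ such that $n-kN<K$, and let $\rho(n)=n-\kappa(n)N$. Since $N<K$, we have $\rho(n)>0$ whenever $n>0$. When one repeatedly subtracts $N$ from $n+n'$ to get below $K$, one passes through $\rho(n)+n'$. Therefore
\begin{equation}\label{eq:rho}
\rho(\rho(n)+n')=\rho(n+n'),\qquad\kappa(n)+\kappa(\rho(n)+n')=\kappa(n+n')\,.
\end{equation}

\Case A comonoid. Let $C=R\otimes\I^{\otimes q}$, and enumerate the morphisms $R\otimes e_\alpha$ as $\iota_0,\dots,\iota_{K-1}\in\cL(R,C)$. They are summable and jointly epic. Below, $a,b,b'$ range over $\{0,\dots,K-1\}$. The family of all the $(\iota_a\otimes\iota_b)\,c$ is summable. So by Lemma~\ref{lem:sums}(2,3) there is exactly one $c_C\in\cL(C,C\otimes C)$ such that
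\[
c_C\,\iota_r=\sum_{\rho(a+b)=r}t^{\kappa(a+b)}\cdot\big((\iota_a\otimes\iota_b)\,c\big)\qquad(r<K)\,.
\]
Define two forms $w_C$ and $x$ on $C$ by $w_C\,\iota_0=w$ and $x\,\iota_1=w$, their composites with the other $\iota_r$ being $0$.

The morphism $c_C$ is clearly commutative. It has counit $w_C$, because $\rho(b)=b$ and $\kappa(b)=0$ for $b<K$. By~\eqref{eq:rho}, both $(c_C\otimes C)\,c_C\,\iota_r$ and $(C\otimes c_C)\,c_C\,\iota_r$ are equal to
\[
\sum_{\rho(a+b+b')=r}t^{\kappa(a+b+b')}\cdot\big((\iota_a\otimes\iota_b\otimes\iota_{b'})\,(c\otimes R)\,c\big)\,.
\]
So $C$ is a comonoid. We set $h_r=\widehat x\,\iota_r$, which is a summable family.

\Case The identity. Let $u=\sum_rt^r\cdot(\iota_r\,\theta)\in\cL(R,C)$, which is defined by Lemma~\ref{lem:sums}(2). We have $w_C\,u=w$ and $x\,u=t$. Since $\theta$ is a comonoid morphism with $t\,\theta=t^N$,
\begin{align*}
c_C\,u&=\sum_{a,b}t^{\rho(a+b)+N\kappa(a+b)}\cdot\big((\iota_a\theta\otimes\iota_b\theta)\,c\big)\\
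&=\sum_{a,b}t^{a+b}\cdot\big((\iota_a\theta\otimes\iota_b\theta)\,c\big)=(u\otimes u)\,c\,.
\end{align*}
Hence $\widehat x\,u$ is a comonoid endomorphism of $R$ with $t\,\widehat x\,u=t$. By freeness it is $\id_R$, which is the announced equation.

\Case The case $N=1$, $K=2$. Here $\theta=\id_R$, so $h_0+t\cdot h_1=\id_R$. The morphism $\iota_0$ is a comonoid morphism with $x\,\iota_0=0$, so $h_0=z\,w$ by freeness. Next, $w\,h_1=w_C\,\iota_1=0$. Last, the sum defining $c_C\,\iota_1$ is over $(a,b)\in\{(0,1),(1,0),(1,1)\}$, and so
\[
\sh\,h_1=(t\otimes R)\,c\,\widehat x\,\iota_1=(x\otimes\widehat x)\,c_C\,\iota_1=0+h_0+t\cdot h_1=\id_R\,.\qedhere
\]
\end{proof}

We can now state the main result.

\begin{theorem}\label{th:main}
Let $\cL$ be a canonically summable resource category.
\begin{enumerate}
\item If $\oc1$ has the Hadamard property, then $\cL$ has exactly one differentiation on its canonical summability structure.
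\item If $\oc1$ is free, then it has the Hadamard property.
\end{enumerate}
\end{theorem}
\begin{proof}
The first part follows from Lemma~\ref{lem:hadamard}, Theorem~\ref{th:points} and the bijection of Theorem~\ref{th:ehrhard}. For the second, take $h=h_1$ in the last assertion of Lemma~\ref{lem:division}.
\end{proof}

\begin{example}
The Hadamard property is strictly weaker than freeness of $\oc1$. In the additive model of convenient vector spaces~\cite{BET}, the morphisms $R\to Y$ are the smooth curves $\mathbb R\to Y$. Let $h$ be the curve $r\mapsto\int_0^1f'(rs)\,ds$, where $f$ is the curve $\id_R$. Then \Ax{H-div} holds. Composing it with $w$ and with $\sh$ gives $t\cdot(w\,h)=0$ and $t\cdot(\sh\,h)=t\cdot\id_R$. This yields \Ax{H-exact}, since multiplication by $t$ is injective on smooth curves.

If $\oc1$ were free, the comonoid dual to the real algebra $\mathbb C$ would provide an algebra morphism $C^\infty(\mathbb R)\to\mathbb C$ sending $t$ to $i$. This is impossible because $1+t^2$ is invertible.
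\end{example}

\section{Finite monoids of degrees}\label{sec:degrees}

We assume in this section that $\oc1$ is free, and we keep $h$, $E$ and $G$ from Section~\ref{sec:hadamard}. We aim at comonoids on $1\with\dots\with1$ whose coordinates need not be nilpotent. The method is to replace $\id_R$ by a polynomial, starting with the case of an idempotent coordinate. Let
\[
\pi_0=E\,(o\otimes R)=z\,w+h\,o\,t\in\cL(R,R)\,.
\]

\begin{lemma}\label{lem:idem}
If $y$ is a form on a comonoid $B$ and $y^2=y$, then $\id_R^\oc\,\widehat y=\pi_0^\oc\,\widehat y$.
\end{lemma}
\begin{proof}
We first prove that $y\cdot\widehat y=o\,y$. Let $J$ be the object $\I$ with counit $\pr_0$ and with
\[
c_J\,e_0=e_0\otimes e_0,\qquad c_J\,e_1=e_0\otimes e_1+e_1\otimes e_0+e_1\otimes e_1\,.
\]
This is a comonoid: both iterated comultiplications send $e_1$ to the sum of the seven $e_\alpha$ with $\alpha\neq(0,0,0)$. The point $e_0+e_1$ is a comonoid morphism $1\to J$. Because $y^2=y$, the morphism $j=e_0\,w_B+e_1\,y$ is a comonoid morphism $B\to J$. Freeness gives $\widehat y=\widehat{\pr_1}\,j$ and $\widehat{\pr_1}\,(e_0+e_1)=o$. As $y\cdot j=(e_0+e_1)\,y$, we obtain $y\cdot\widehat y=o\,y$.

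Now let $H=G\,(R\otimes h)$. By \Ax{H-div} and~\eqref{eq:G} we have $G=z^\oc\,(w\otimes w)+H\,(R\otimes\sh)$. Since $\sh\,\widehat y=y\cdot\widehat y$, every comonoid morphism $g:B\to R$ satisfies
\[
G\,(g\otimes\widehat y)\,c_B=z^\oc\,w_B+H\,((y\cdot g)\otimes\widehat y)\,c_B\,.
\]
The right-hand side is the same for $g=\widehat y$ and for $g=o\,w_B$, since $y\cdot g=o\,y$ in both cases. The left-hand side is $G\,c\,\widehat y=\id_R^\oc\,\widehat y$ in the first case, and $G\,(o\otimes R)\,\widehat y=\pi_0^\oc\,\widehat y$ in the second.
\end{proof}

Call a morphism $X\to Y$ \emph{polynomial} if it is a finite sum $\sum_av_a\,s_a$, where the $s_a$ are forms on $X$ and $(v_a)$ is a summable family of points of $Y$. A tensor product of polynomial morphisms is polynomial.

\begin{lemma}\label{lem:periodic}
For each $N\geq1$ there is a polynomial $\pi\in\cL(R,R)$ such that $\id_R^\oc\,\widehat x=\pi^\oc\,\widehat x$ for every form $x$ on a comonoid $B$ satisfying $x^{2N}=x^N$.
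\end{lemma}
\begin{proof}
Take $K$, $\theta$ and $(h_r)$ as in Lemma~\ref{lem:division}. Let $D=\sum_rt^r\otimes h_r\in\cL(R\otimes R,R)$, which is defined by Lemma~\ref{lem:sums}(2). For $g\in\cL(R,R)$, let $D_g=D\,(R\otimes g\,\theta)\,c$. Then $D_{\id}=\id_R$, and
\[
\pi=D_{\pi_0}=\sum_{r<K}\big(h_r\,z\,t^r+h_r\,h\,o\,t^{r+N}\big)
\]
is polynomial, because $(h_r)$ and $(z,h\,o)=(z\,w\,o,h\,o)$ are summable.

The form $y=x^N$ is idempotent, and $\theta\,\widehat x=\widehat y$ by freeness. Hence
\[
D_g^\oc\,\widehat x=\oc D\,\mu^2\,(\id_R^\oc\,\widehat x\otimes g^\oc\,\widehat y)\,c_B\,.
\]
By Lemma~\ref{lem:idem}, this takes the same value for $g=\id_R$ and for $g=\pi_0$.
\end{proof}

\begin{theorem}\label{th:finite}
Assume that $\oc1$ is free. Let $B$ be a comonoid on a finite product $1\with\dots\with1$, whose projections $x_1,\dots,x_n$ satisfy $x_i^{2N}=x_i^N$ for some $N\geq1$. Then exactly one coalgebra structure induces the comonoid $B$. Moreover, every comonoid morphism from a coalgebra to $B$ is a coalgebra morphism.
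\end{theorem}
\begin{proof}
For a finite set $A$, the object $R^{\otimes A}$ is a power of $R$ both among comonoids and among coalgebras. Write $t_a$ for its $a$-th projection followed by $t$. By freeness, a comonoid morphism $g$ into $R^{\otimes A}$ is determined by its \emph{coordinates} $t_a\,g$, and these can be chosen arbitrarily. If the source of $g$ is a coalgebra, then $g$ is a coalgebra morphism, since some coalgebra morphism has the same coordinates.

Let $Q=R^{\otimes n}$, let $\xi:B\to Q$ be the comonoid morphism with coordinates $x_i$, and let $d'=\langle t_1,\dots,t_n\rangle\in\cL(Q,B)$. Then $d'\xi=\id_B$. Let $\Pi=\pi^{\otimes n}$, with $\pi$ as in Lemma~\ref{lem:periodic}. The morphism $\xi$ is the $n$-ary comultiplication of $B$ followed by $\widehat{x_1}\otimes\dots\otimes\widehat{x_n}$. So that lemma and the formula for $(f\otimes f')^\oc$ give
\[
\id_Q^\oc\,\xi=\Pi^\oc\,\xi\,,
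\]
and in particular $\xi=\Pi\,\xi$.

Write $\Pi=\sum_{a\in A}v_a\,s_a$ with $(v_a)$ summable, and let $F=\sum_av_a\,t_a\in\cL(R^{\otimes A},Q)$. Let $\sigma,\sigma':Q\to R^{\otimes A}$ be the coalgebra morphisms with coordinates $s_a$ and $s_a\,\xi\,d'$ respectively. Then $F\,\sigma=\Pi$ and $F\,\sigma'=\Pi\,\xi\,d'=\xi\,d'$. The comonoid morphisms $\sigma\,\xi$ and $\sigma'\xi$ have the same coordinates, so they are equal. Therefore
\[
\id_Q^\oc\,\xi=\Pi^\oc\,\xi=F^\oc\,\sigma\,\xi=F^\oc\,\sigma'\xi=(\xi\,d')^\oc\,\xi\,.
\]
By Lemma~\ref{lem:retract}, $\delta=d'^{\,\oc}\xi$ is a coalgebra structure inducing $B$.

If $P$ is a coalgebra and $g:P\to B$ is a comonoid morphism, then $\xi\,g$ is a coalgebra morphism. So $\delta\,g=(d'\xi\,g)^\oc=g^\oc$, which says that $g$ is a coalgebra morphism. Taking for $g$ the identity of $B$, with any other structure on its source, proves uniqueness.
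\end{proof}

Ehrhard and Walch~\cite{EW26} consider a partial commutative monoid $M$ of degrees and the product $\mathbb D_M$ of $M$ copies of $1$, with jointly epic injections $e_i$. It is a comonoid with counit $\pr_0$, whose comultiplication sends $e_i$ to $\sum_{l+r=i}e_l\otimes e_r$. Their representable theory rests on a coalgebra structure inducing this comonoid.

\begin{corollary}\label{cor:degrees}
If $\oc1$ is free, $M$ is finite and the comonoid $\mathbb D_M$ is defined in $\cL$, then exactly one coalgebra structure induces it. All comonoid morphisms $\mathbb D_M^{\otimes k}\to\mathbb D_M$, for $k\geq0$, are coalgebra morphisms.
\end{corollary}
\begin{proof}
The form $\pr_l\cdot\pr_r$ is $\pr_{l+r}$ if $l+r$ is defined, and is $0$ otherwise. So the projections and $0$ form a finite monoid, in which all $N$-th powers are idempotent for a suitable $N$. Theorem~\ref{th:finite} applies.
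\end{proof}

\section{The differential structure of stable functions on cones}\label{sec:cones}

We turn to a model where $\oc1$ is free and the exponential is not. We use the following facts on the category $\ICones$ of integrable cones~\cite{EG}, with the real line among the basic measurable spaces.
\begin{itemize}
\item A cone is a cancellative normed $\mathbb R_{\geq0}$-semimodule, ordered by $x\leq x+y$, whose norm is monotone. Increasing sequences in the unit ball have least upper bounds in the unit ball. An integrable cone comes with \emph{tests}: these are linear $\omega$-continuous maps $\varphi$ to $\mathbb R_{\geq0}$, which separate its elements and satisfy $\|x\|=\sup_{\varphi\neq0}\varphi(x)/\|\varphi\|$.
\item $\ICones$ has products and is symmetric monoidal closed, with $1=\mathbb R_{\geq0}$. The morphisms $X\to Y$ are linear and $\omega$-continuous. They form the unit ball of the cone $X\multimap Y$, where sums and least upper bounds are pointwise. The map $(x,y)\mapsto x\otimes y$ is linear and $\omega$-continuous in each argument, and its values determine the morphisms out of $X\otimes Y$.
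\item There are two resource comonads, $\oc_s$ and $\oc_a$. Composition with $x\mapsto x^\oc$ identifies the morphisms $\oc_sX\to Y$ with the stable measurable functions between the unit balls, and the morphisms $\oc_aX\to Y$ with the analytic ones. A stable function is $\omega$-continuous, and all its iterated finite differences belong to $Y$. Some stable measurable functions are not analytic.
\end{itemize}

The category $\ICones$ is canonically summable. By~\cite[Section~4]{Ehr} it suffices to check two things: that $e_0,e_1$ are jointly epic, and that the witnesses of two summable pairs are summable when the sums of these pairs are. The morphisms $\I\to Z$ are the maps $(r,s)\mapsto r\,v_0+s\,v_1$ with $\|v_0+v_1\|\leq1$, which gives the first point. Taking $Z=X\multimap Y$ shows that $f_0,f_1$ are summable iff $\|f_0+f_1\|\leq1$, and that this is the norm of their witness. The sum of $[f_{00},f_{01}]$ and $[f_{10},f_{11}]$ has norm $\|\sum_{i,j}f_{ij}\|$, which gives the second point.

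From here to the end of the section, $R=\oc_s1$.

\begin{lemma}\label{lem:bernstein}
There is a sequence $(a_n)$ in $R$ such that $r^\oc=\sum_nr^na_n$ for all $r\in[0,1]$.
\end{lemma}
\begin{proof}
The function $f(r)=r^\oc$ is stable. Write $\Delta_u$ for the difference operator of step $u$. In the group generated by the cancellative monoid $R$ we have $\Delta_{2u}=2\Delta_u+\Delta_u^2$. All iterated differences of $f$ lie in $R$, so $\Delta_{2u}^nf(0)\geq2^n\Delta_u^nf(0)$ when $2nu\leq1$.

Fix $n$, and $k_0$ with $2^{k_0}\geq n$. The sequence
\[
b_k=\frac{2^{kn}}{n!}\,\Delta^n_{2^{-k}}f(0)\qquad(k\geq k_0)
\]
is therefore decreasing. Put $a_n=b_{k_0}-\sup_k(b_{k_0}-b_k)$, so that $\varphi(a_n)=\lim_k\varphi(b_k)$ for every test $\varphi$.

The real function $\varphi f$ has non-negative finite differences of all orders. It is increasing and convex, hence continuous on $[0,1)$, and it is continuous at $1$ by $\omega$-continuity. By Bernstein's theorem~\cite[Section~VII.2]{Fel}, it is the sum on $[0,1]$ of a power series $\sum_n\alpha_nr^n$ with $\alpha_n\geq0$. Then $\varphi(a_n)=\alpha_n$. Since tests determine the norm, the partial sums of $\sum_nr^na_n$ lie in the unit ball. Since tests separate elements, their least upper bound is $f(r)$.
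\end{proof}

\begin{theorem}\label{th:cones}
In $\ICones$ the object $\oc_s1$ is free, but $\oc_s$ is not a Lafont exponential. The model $(\ICones,\oc_s)$ has exactly one differential structure, and Corollary~\ref{cor:degrees} applies to it.
\end{theorem}
\begin{proof}
The coefficients of a power series in an integrable cone are unique, as one sees with tests. So the equations $w\,r^\oc=1$, $t\,r^\oc=r$ and $c\,r^\oc=r^\oc\otimes r^\oc$ give
\[
w\,a_n=\delta_{n,0},\qquad t\,a_n=\delta_{n,1},\qquad c\,a_n=\sum_{i+j=n}a_i\otimes a_j\,.
\]
Let $x$ be a form on a comonoid $B$. The forms $x^n$ have norm at most $1$, and $\sum_na_n=1^\oc$ lies in the unit ball. So $\widehat x=\sum_na_n\,x^n$ exists in the unit ball of $B\multimap R$. We have $w\,\widehat x=w_B$ and $t\,\widehat x=x$, and
\[
c\,\widehat x=\sum_{i,j}(a_i\otimes a_j)\,(x^i\otimes x^j)\,c_B=(\widehat x\otimes\widehat x)\,c_B\,.
\]
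The morphism $\widehat t$ fixes every $r^\oc$, so it is $\id_R$. Hence any comonoid morphism $g:B\to R$ with $t\,g=x$ satisfies $g=\sum_na_n\,t^ng=\widehat x$. This proves that $\oc_s1$ is free, so Theorem~\ref{th:main} and Corollary~\ref{cor:degrees} apply.

Suppose that $\oc_s$ is Lafont. For each $X$ there is then a comonoid morphism $\psi:\oc_aX\to\oc_sX$ commuting with dereliction. Uniqueness, applied to the comonoid $1$, shows that $\psi$ maps $x^{\oc_a}$ to $x^{\oc_s}$. So every stable measurable function would be analytic, which is false.
\end{proof}

\section{The semigroup of differential structures}\label{sec:semigroup}

We now drop all hypotheses on $\oc1$. Let $\mul=(t\otimes t)^\oc\in\cL(R\otimes R,R)$. It is associative and commutative, since coalgebra morphisms into $R$ are determined by their composite with $t$. For the same reason $\mul\,(z\otimes R)=z\,w$. For points $p,q$ of $R$ we put $p*q=\mul\,(p\otimes q)$. We also use the pointwise product
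\[
\pw=\langle\pr_0\otimes\pr_0,\pr_1\otimes\pr_1\rangle\in\cL(\I\otimes\I,\I)\,,
\]
which has the section $\I\otimes(e_0+e_1)$.

\begin{theorem}\label{th:semigroup}
The differential points form a commutative semigroup $\Diff(\cL)$ under $*$, possibly empty. The structure $\delta_{p*q}$ is the only one on $\I$ for which $\pw:(\I,\delta_p)\otimes(\I,\delta_q)\to\I$ is a coalgebra morphism.
\end{theorem}
\begin{proof}
Let $p,q$ be differential points and let $\zeta=\mul\,(\eta_p\otimes\eta_q)$. This is a coalgebra morphism $(\I,\delta_p)\otimes(\I,\delta_q)\to R$. We have $z*z=z$, and $z*q=p*z=0$ because $w\,p=w\,q=0$. So $\zeta$ maps the four summable points $e_a\otimes e_b$ to $z$, $0$, $0$ and $p*q$. Hence $z$ and $p*q$ are summable, and $\zeta=\eta\,\pw$ with $\eta=\eta_{p*q}$.

Since $\mul$ is a comonoid morphism and $t\,\mul=t\otimes t$, we have $w\,(p*q)=0$ and $t\,(p*q)=\id_1$, and
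\[
c\,(p*q)=(z*z)\otimes(p*q)+(z*q)\otimes(p*z)+(p*z)\otimes(z*q)+(p*q)\otimes(z*z)\,.
\]
The two middle terms vanish, so \Ax{P-Leibniz} holds and $d\,\eta=\id_\I$. Then $\eta\,d\,\zeta=\zeta$, whence $(\eta\,d)^\oc\zeta=\zeta^\oc=\id_R^\oc\,\zeta$. Precomposing with $e_1\otimes e_1$ gives \Ax{P-chain}.

Last, $\delta_{p*q}\,\pw=d^\oc\zeta=(d\,\zeta)^\oc=\pw^\oc$. This equation determines $\delta_{p*q}$, because $\pw$ is epic.
\end{proof}

\begin{remark}
Say that $p$ is \emph{homogeneous} if $\mul\,(R\otimes p)=p\,t$. Then $q*p=p\,t\,q=p$ for every $q\in\Diff(\cL)$. So a homogeneous differential point is absorbing, and there is at most one. This is the coherent form of Lemay's uniqueness argument~\cite{Lem26}.
\end{remark}

\begin{theorem}\label{th:realize}
Every commutative semigroup $\Gamma$, possibly empty, is isomorphic to $\Diff(\cL)$ for some canonically summable resource category $\cL$.
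\end{theorem}
\begin{proof}
Let $\Vect$ be the category of vector spaces over a field $\Bbbk$. It is closed and has biproducts, so it is canonically summable. Let $M$ be $\Gamma$ with a new unit $u$ adjoined. A \emph{grading} of a comonoid $C$ in $\Vect$ is a decomposition $C=\bigoplus_{m\in M}C_m$ such that
\[
c_C(C_m)\subseteq\bigoplus_{ab=m}C_a\otimes C_b\qquad\text{and}\qquad w_C(C_m)=0\ \text{ for }m\neq u\,.
\]
Since $ab=u$ forces $a=b=u$, the space $C_u$ is a subcomonoid. Let $\cK$ be the category of graded comonoids $C$ such that $C_u$ is spanned by grouplike elements, with degree-preserving comonoid morphisms. It is cartesian with product $\otimes$, and the forgetful functor $U:\cK\to\Vect$ is strong symmetric monoidal.

We use two classical facts~\cite{Swe}. A subcomonoid of a comonoid spanned by grouplikes is spanned by grouplikes. And every element of a comonoid lies in a finite dimensional subcomonoid.

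\Case The exponential. Direct sums and coequalizers of objects of $\cK$ are computed in $\Vect$, so $\cK$ is cocomplete and $U$ preserves colimits. By the first fact, graded subcomonoids of objects of $\cK$ belong to $\cK$. The homogeneous components of the elements of a finite dimensional subcomonoid span a finite dimensional graded subcomonoid. So, by the second fact, each object of $\cK$ is a directed union of finite dimensional ones, and those are finitely presentable. Hence $\cK$ is locally finitely presentable, and $U$ has a right adjoint $V$~\cite{AR}.

This is a linear--non-linear adjunction, so $\oc=UV$ is a resource comonad, for which the comonoid $\oc X$ is the one underlying $VX$~\cite{Mel}. We take $\cL=(\Vect,\oc)$.

\Case Its coalgebras. Let $f,g:C\to C'$ be morphisms of $\cK$ having a split equalizer $S\subseteq C$ in $\Vect$. The subspace $S$ is graded. Split equalizers are absolute, so $S\otimes S$ is the equalizer of $f\otimes f$ and $g\otimes g$. Hence $S$ is a subcomonoid, and it is the equalizer of $f$ and $g$ in $\cK$.

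By Beck's theorem~\cite[Section~VI.7]{ML}, the comparison functor from $\cK$ to the category of $\oc$-coalgebras is an isomorphism. The structure map it assigns to $C$ is a comonoid morphism $C\to\oc C$ with retraction $\der$. So it preserves underlying comonoids, and hence also the product $\otimes$.

\Case The differential structures. They are therefore the gradings making $\I$ an object of $\cK$ with $e_0\in\I_u$. The only grouplike element of $\I$ is $e_0$, so $\I_u=\Bbbk e_0$. The remaining component is one-dimensional and killed by $\pr_0$. So it is $\Bbbk e_1$, placed in some degree $m\in\Gamma$, and every $m\in\Gamma$ gives such a grading.

If the two factors of $\I\otimes\I$ are graded by $m$ and $m'$, then $\pw$ preserves degrees when its target is graded by $mm'$. By Theorem~\ref{th:semigroup}, $\Diff(\cL)\cong\Gamma$.
\end{proof}

\begin{remark}
Replacing $\cL$ by $\cL\times\Coh$, with the multiset exponential on $\Coh$, gives non-additive examples. Taking for $\Gamma$ a semilattice gives any prescribed number of differential structures, each of which makes $\pw$ a coalgebra morphism. So compatibility with the pointwise product, which is part of the bimonoid structure used in~\cite{EW25}, does not restore uniqueness.
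\end{remark}

\section*{Conclusion}

In a canonically summable model, the existence and uniqueness of coherent differentiation can be established by looking at curves alone. A Hadamard lemma for $\oc1$ gives first derivatives, and freeness of $\oc1$ gives all finite monoids of degrees. Theorem~\ref{th:realize} shows that some hypothesis is needed, although we do not claim that ours is necessary. Two extensions are left open. Our proofs use canonical summability through Lemma~\ref{lem:sums}, and they use the finiteness of the monoid of degrees through Lemma~\ref{lem:periodic} and the finite powers of $\oc1$. We do not know how far either assumption can be relaxed.

\end{document}
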